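# Zeros of Rankin–Cohen brackets of Eisenstein series: a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reitzes, Vulakh and Young proved that, for large $k\ge \ell$, the zeros of $E_kE_\ell-E_{k+\ell}$ in the standard fundamental domain lie on its boundary. This form is the cuspidal part of the Rankin–Cohen bracket $[E_k,E_\ell]_n$ of order $n=0$. We extend their theorem, with explicit constants and uniformly in $k$, to all orders $n\le\lambda\ell-O(\log \ell)$, where $\lambda=\log 3/\log(4/3)$. We show that $\lambda$ is best possible. We also treat the kernels of critical $L$-values, and for $n=0$ we count the zeros on each part of the boundary exactly.

## 1. Introduction

Let $\mathcal F$ be the closed standard fundamental domain of $\mathrm{SL}_2(\mathbb Z)$, and let $\rho=e^{\pi i/3}$. The *arc* is $\{e^{i\theta}:\pi/3\le\theta\le\pi/2\}$ and the *side* is $\{\frac12+iy:y>\sqrt3/2\}$. Throughout, $k\ge\ell\ge4$ are even and $\Delta_{k,\ell}=E_kE_\ell-E_{k+\ell}$.

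### Known results

Rankin and Swinnerton-Dyer [RS] proved that the zeros of $E_k$ in $\mathcal F$ lie on $|z|=1$. Reitzes, Vulakh and Young [RVY] conjectured that all zeros of $\Delta_{k,\ell}$ in $\mathcal F$ lie on $\partial\mathcal F$, and proved this for $\ell$ larger than an unspecified constant. Xue and Zhu [XZ] proved the cases $\ell=4,6,8$. A 2023 Clemson dissertation [C] treats, according to its abstract, all $k\ge\ell\ge10$. I therefore regard the conjecture itself as known.

Related results concern $E_kE_\ell+E_{k+\ell}$ [K], the derivative $E_k'$ [GO], and the cuspidal projection of the Serre derivative of $E_k$ [BMRSX].

### New results

The product $E_kE_\ell$ is the case $n=0$ of the Rankin–Cohen bracket
$$[E_k,E_\ell]_n=\sum_{r=0}^n(-1)^r\binom{k+n-1}{n-r}\binom{\ell+n-1}{r}E_k^{(r)}E_\ell^{(n-r)} .$$
Let $\Delta^{(n)}_{k,\ell}$ be its cuspidal part. This is $\Delta_{k,\ell}$ for $n=0$ and the bracket itself for $n\ge1$. For odd $n$ we always assume $k>\ell$, since otherwise the bracket vanishes. Put
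$$\lambda=\frac{\log 3}{\log(4/3)}=3.8188\ldots$$

**Theorem 1.** *Suppose that $\ell-n/\lambda\ge8$. If $n$ is odd, suppose also that $\ell-n/\lambda\ge 4+2\log_3(\ell+n)$. Then, for every $k$, all zeros of $\Delta_{k,\ell}^{(n)}$ in $\mathcal F$ lie on $\partial\mathcal F$. They are simple, except possibly at the two corners. The side contains $\lceil(\ell+n)/6\rceil-2$ or $\lceil(\ell+n)/6\rceil-1$ of them.*

The case $n=0$ is the theorem of [RVY] for all $\ell\ge8$. Theorem 1 also covers, for example, all $n\le4$ when $\ell\ge10$, and all $n\le324$ when $\ell\ge100$. The constant $\lambda$ cannot be increased:

**Theorem 2.** *Fix $\lambda'>\lambda$. There is $c_0>0$ with the following property. If $\ell\to\infty$ and $n/\ell\to\lambda'$, then for all large $\ell$ and every $k$, the form $\Delta^{(n)}_{k,\ell}$ has at least $c_0\ell$ zeros in the interior of $\mathcal F$.*

The method also applies to the cusp forms of even weight $K$
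$$\mathcal R_{K,t}(z)=\sum_{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in \mathrm{SL}_2(\mathbb Z)}(az+b)^{-t}(cz+d)^{t-K}.$$
Up to a constant, $\mathcal R_{K,t}$ represents $f\mapsto L(f,t)$ under the Petersson product [KZ]. We have $\mathcal R_{K,K-t}=(-1)^t\mathcal R_{K,t}$, so the form vanishes if $t=K/2$ is odd.

**Theorem 3.** *Apart from that case, all zeros of $\mathcal R_{K,t}$ in $\mathcal F$ lie on $\partial\mathcal F$, for every integer $t$ with $8\le t\le K-8$.*

Finally, we settle the exact count for $n=0$.

**Theorem 4.** *Let $k\ge\ell\ge8$ and $K=k+\ell$. The order of $\Delta_{k,\ell}$ at $\rho$ is the least possible in weight $K$. The number of its zeros on the side is $\lfloor(\ell-4)/6\rfloor$, except that it is one less in these cases:*

1. *$(k,\ell)\equiv(2,0)\pmod 6$ and $3k(k+1)<K(K+1)$;*
2. *$(k,\ell)\equiv(0,4)\pmod 6$ and $k<2\ell$;*
3. *$(k,\ell)\equiv(4,4)\pmod 6$ and $K(K+1)\le 6k\ell$.*

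For large $\ell$ this agrees with [RVY], except when equality holds in case 3. Equality holds for infinitely many pairs, including $(1066,286)$. For these pairs the count stated in the arXiv version of [RVY] is too large by one.

To my knowledge, Theorem 1 for $n\ge1$, Theorems 2 and 3, and this correction are new. The sign-change method is that of [RS]. The sample points for even $n$ are those of [RVY], and the side points for odd $n$ appear in [GO]. Writing brackets as double Eisenstein series is due to Diamantis and O'Sullivan [DO].

Two observations keep the proof short. The main terms are controlled by a triangle that is closed under multiplication (Lemma 7). At the sample points on the side, the lattice sum has almost no cancellation (Lemma 9), so no Fourier or theta expansion is needed.

## 2. Double Eisenstein series

For $z$ with $y=\operatorname{Im}z>0$, let $P$ be the set of primitive vectors of $\mathbb Zz+\mathbb Z$ modulo sign, so that $E_k=\sum_{v\in P}v^{-k}$. Put $\langle u,v\rangle=\operatorname{Im}(\bar uv)/y\in\mathbb Z$. Then $\langle1,cz+d\rangle=c$ and $|\langle u,v\rangle|\le|uv|/y$.

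Let $s\ge t$ be positive integers of the same parity, with $s>t$ if they are odd. Let $n\ge0$, and put
$$D=s-t,\quad K=s+t,\quad\varepsilon=(-1)^t,\quad\gamma=\frac{\log4}{\log3}=1+\frac1\lambda,\quad\nu=t-\gamma n .$$
Let $\omega:\mathbb Z\to\mathbb R$ satisfy
$$\omega(0)=0,\qquad\omega(1)=1,\qquad\omega(-m)=\varepsilon\,\omega(m),\qquad|\omega(m)|\le m^n\quad(m\ge1).$$
Define
$$F(z)=i^t\sum_{u,v\in P}\omega(\langle u,v\rangle)\,u^{-s}v^{-t}.$$
The summand does not depend on the signs of $u$ and $v$. For $t-n>2$ the series converges absolutely and locally uniformly, and defines a modular form of weight $K$. It is cuspidal by dominated convergence. Its Fourier coefficients are real, because $F(-\bar z)=\overline{F(z)}$.

**Theorem 5.** *Suppose that $\nu\ge8$, and also that $\nu\ge4+2\log_3t$ if $t$ is odd. Then all zeros of $F$ in $\mathcal F$ lie on $\partial\mathcal F$, and they are simple away from the corners. The side contains $\lceil t/6\rceil-2$ or $\lceil t/6\rceil-1$ of them.*

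For $u=c'z+d'$ and $v=cz+d$, the binomial theorem gives
$$[u^{-k},v^{-\ell}]_n=\frac{(k)_n(\ell)_n}{n!}\,u^{-k}v^{-\ell}\Big(\frac{c'}u-\frac cv\Big)^n=\frac{(k)_n(\ell)_n}{n!}\,\frac{(-\langle u,v\rangle)^n}{u^{k+n}v^{\ell+n}},$$
where $(k)_n$ is the rising factorial. Hence $\Delta^{(n)}_{k,\ell}$ is a nonzero multiple of $F$ with $s=k+n$, $t=\ell+n$, and $\omega(m)=m^n$ for $m\ne0$. Here $\nu=\ell-n/\lambda$, so Theorem 5 implies Theorem 1. Taking $n=0$ and $\omega$ supported on $\pm1$ gives Theorem 3.

We assume the hypotheses of Theorem 5 until the end of §5.

### Bounds for the terms

Let $z$ lie on the arc or the side, and put $R=|z|$. On the side write $z=iRe^{-i\phi}$, so that $0<\phi<\pi/6$ and $R^{-1}=2\sin\phi$. Define the real-valued function
$$G=e^{iK\theta/2}F\ \text{ on the arc},\qquad G=R^tF\ \text{ on the side}.$$

Let $u\ne v$ in $P$, and put $m=|\langle u,v\rangle|$. We have $|uv|\ge R$ and $|uv|\ge my\ge\frac{\sqrt3}2mR$. For $m\ge2$ we have $m\le(\sqrt3m/2)^\gamma$, with equality at $m=2$. Thus $m\le(|uv|/R)^\gamma$ in all cases, and the term $(u,v)$ of $G$ has modulus at most
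$$|u|^{-D}\,(R/|uv|)^{\nu}.\tag{1}$$

Call $1,z,z-1$ *short* and the other elements of $P$ *long*. A long vector has $|v|^2\ge2$ on the arc, and $|v|^2\ge3$ on the side and at $\rho$. Put
$$W_r=\sum_{v\text{ long}}|v|^{-r},\qquad \kappa=3^{4-\nu/2}\le1 .$$

**Lemma 6.** *On the arc, $W_\nu\le1/12$. On the side and at $\rho$, we have $W_4\le0.563$, $W_6\le0.134$ and $W_\nu\le0.045\kappa$.*

*Proof.* The sum $\sum_{v\in P}|v|^{-2r}$ equals $2\zeta_{\mathbb Q(i)}(r)/\zeta(2r)$ at $i$, and $3\zeta_{\mathbb Q(\rho)}(r)/\zeta(2r)$ at $\rho$. This gives
$$W_6(i)=0.164\ldots,\qquad W_6(\rho)=0.133\ldots,\qquad W_4(\rho)=0.562\ldots$$
On the arc each $|v|^2$ is affine in $\cos\theta$. So $W_6$ is convex in $\cos\theta$, and is at most $1/6$. On the side each $|v|$ increases with $y$. The bounds for $W_\nu$ now follow from $|v|^2\ge2$ and $|v|^2\ge 3$. ∎

### The main term

Let $M$ be the part of $G$ in which $u$ and $v$ are both short. With $w=1/(z-1)$, define $\chi,\xi,\eta$ as follows.

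| | $\chi$ | $\xi$ | $\eta$ |
|---|---|---|---|
| arc | $(D\theta+t\pi)/2$ | $\bar w^{\,t}$ | $\lvert w\rvert^{D}$ |
| side | $t\phi$ | $\bar w^{\,D}=z^{-D}$ | $\lvert w\rvert^{t}=R^{-t}$ |

**Lemma 7.** *We have*
$$M=2\operatorname{Re}\big[e^{i\chi}(1+\varepsilon\xi)\big]\pm2\eta\operatorname{Re}(i^t\xi),\tag{2}$$
$$\operatorname{Re}\xi\ge-\tfrac12,\qquad\sqrt3\,|\operatorname{Im}\xi|\le1-\operatorname{Re}\xi.\tag{3}$$
*Consequently, if $\chi=\pi m$ with $m\in\mathbb Z$, then*
$$(-1)^mM\ge\begin{cases}1-\eta,&t\text{ even},\\ 2(1-\eta/\sqrt3)(1-\operatorname{Re}\xi),&t\text{ odd}.\end{cases}\tag{4}$$

*Proof.* The short pairs contribute $i^t\sum(uv)^{-t}(u^{-D}+\varepsilon v^{-D})$ to $F$, summed over $(u,v)=(1,z),(1,z-1),(z,z-1)$.

On the side, (2) follows from $z-1=-\bar z$ and $i^tz^{-t}=R^{-t}e^{it\phi}$.

On the arc, passing from $F$ to $G$ multiplies every vector by $e^{-i\theta/2}$. The short vectors become $e^{-i\theta/2}$, $e^{i\theta/2}$ and $i/|w|$. The three products $uv$ become $1$, $-1/\bar w$ and $1/w$. Collecting terms gives (2).

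The inequalities (3) describe the triangle $T$ whose vertices are the cube roots of unity. Being the convex hull of a group, $T$ is closed under multiplication. It is also closed under conjugation, so it suffices to show that $w\in T$. On the arc, $w=-\frac12-\frac i2\cot(\theta/2)$ lies on an edge of $T$. On the side, $w=-1+e^{-2i\phi}$. Thus $\operatorname{Re}w\ge-\frac12$, and the other inequality reads $\sqrt3\sin2\phi+\cos2\phi\le2$.

At $\chi=\pi m$, the quantity $(-1)^mM$ equals $2+2(1\pm\eta)\operatorname{Re}\xi$ for even $t$, and $2(1-\operatorname{Re}\xi)\pm2\eta\operatorname{Im}\xi$ for odd $t$. Now (3) gives (4). ∎

## 3. Sample points and counting

The *side points* are given by $\chi=\pi p$ for integers $1\le p<t/6$. The *arc points* are given by $\chi=\pi m$ for integers $D/6+t/2<m\le K/4$. They satisfy $\pi/3<\theta\le\pi/2$, and there are none if $D=0$.

Let $p_0$ be the largest integer below $t/6$, and $m_0$ the least integer above $D/6+t/2$. Write
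$$p_0=t/6-\beta,\qquad m_0=D/6+t/2+\alpha .$$
Then $\alpha,\beta\in\{\frac13,\frac23,1\}$ for even $t$, and $\alpha,\beta\in\{\frac16,\frac12,\frac56\}$ for odd $t$. Put $e_0=\lfloor\alpha+\beta\rfloor$. We adjust the list of points in two cases.

- If $e_0=0$, discard the arc point $m_0$.
- If $e_0=2$, then $6\mid t$ and $6\mid D$. Add $\rho$ as an arc point, with $m=m_0-1$.

**Proposition 8.** *At every side point, $(-1)^pG>0$. At every arc point, $(-1)^mG>0$, possibly after moving the point inside the open arc so that $\chi$ changes by at most $\pi/6$.*

*Proof of Theorem 5, given Proposition 8.* Write $K=12h+4a+6b$ with $a\in\{0,1,2\}$ and $b\in\{0,1\}$. Then
$$F=\Delta^hE_4^aE_6^b\,Q(j),$$
where $\Delta$ is the discriminant and $Q$ is a real polynomial of degree at most $h-1$. As $z$ descends the side and follows the arc to $i$, the function $j$ increases from $-\infty$ to $1728$.

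On the side, $\Delta<0$ and $E_4,E_6>0$. On the arc, the real functions $e^{6i\theta}\Delta$, $e^{2i\theta}E_4$ and $e^{3i\theta}E_6$ are negative, apart from the zeros of $E_4$ at $\rho$ and of $E_6$ at $i$. To see this, evaluate them at $i$, $i$ and $\rho$ respectively. The point $i$ is a sample point only if $b=0$, and $\rho$ only if $a=0$. So $Q(j)$ has sign $(-1)^{p+h}$ at the side points and $(-1)^{m+h+a+b}$ at the arc points.

We have
$$m_0-p_0=K/6+\alpha+\beta=2h+a+b+(\alpha+\beta-a/3).$$
The last bracket is an integer, so it equals $e_0$. Since $\lfloor K/4\rfloor=3h+a+b$, the number of points before the adjustment is
$$p_0+\lfloor K/4\rfloor-m_0+1=h+1-e_0.$$
The signs attached to $p_0$ and $m_0$ differ by the factor $(-1)^{e_0}$. So for each of $e_0=0,1,2$, the adjusted list has at least $h$ points, and the signs of $Q$ alternate along it.

Therefore $Q$ has degree $h-1$, with one simple root between each two consecutive points and no other roots. These roots lie in $(-\infty,1728)$, and $p_0-1$ or $p_0$ of them come from the side. ∎

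## 4. Proof of Proposition 8 on the arc

Write $\theta=\pi/3+2x$ with $0\le x\le\pi/12$. The function $\log|z-1|=\log(2\sin(\theta/2))$ is concave in $x$, so
$$|w|\le2^{-6x/\pi}.\tag{5}$$
By (1) and Lemma 6, the terms with $u$ short and $v$ long contribute at most $(2+\eta)/12$ in modulus. The terms with $u$ long contribute at most
$$2^{-D/2}W_\nu(3+W_\nu)\le0.26\cdot2^{-D/2}.\tag{6}$$

At the added point $\rho$ we have $\xi=\eta=1$. There $(-1)^mM\ge2$ by (2), while $|G-M|<1$.

At every other arc point, $D\ge2$ and $Dx=\pi(m-m_0+\alpha)$. By (5), $\eta\le2^{-6\alpha}\le\frac12$. Hence $|G-M|<0.34$.

If $t$ is even, then $\eta\le\frac14$, and (4) gives $(-1)^mM\ge\frac34$. This settles the even case.

Let $t$ be odd. Then (4) gives $(-1)^mM\ge1.4(1-\operatorname{Re}\xi)$, which suffices if $\operatorname{Re}\xi\le\frac34$. By (5), this holds when $tx\ge\pi/12$. It also holds when $tx<\pi/12$ and $3\nmid t$, because $\arg\xi=2\pi t/3+tx$ then gives $\operatorname{Re}\xi<0$.

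**The remaining case: $t\equiv3\pmod6$ and $tx<\pi/12$.** Here $M$ can be arbitrarily small when $D$ is large. We move the point so that the leading part of the error vanishes.

Since $\beta=\frac12$, the point $m_0$ was discarded if $\alpha=\frac16$. So $Dx\ge\pi/2$ at our point. Throughout the window $|\chi-\pi m|\le\pi/6$ we therefore have
$$Dx\ge\pi/3,\qquad tx\le\pi/9,\qquad\eta\le\tfrac14 .$$
Multiply all vectors by $e^{-i\theta/2}$, as in Lemma 7. The function
$$g=\sum_{u\text{ short}}u^{-D}=\pm2\sin\chi\pm\eta$$
has opposite signs at the ends of the window. Move the sample point to a zero of $g$. There $|\sin\chi|\le\frac18$, so (2), (3) and (5) give
$$(-1)^mM\ge2\Big(\frac{\sqrt{63}}8-\frac{3}{8\sqrt3}\Big)(1-\operatorname{Re}\xi)\ge1.5\,(1-2^{-6tx/\pi})\ge1.5\,tx .$$
The last step uses concavity and $1-2^{-2/3}>\pi/9$.

The terms with $u$ short and $v$ long sum to $i^t\sum_{u\text{ short}}u^{-D}H_u(x)$, where
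$$H_u(x)=\sum_{v\text{ long}}\omega(\langle u,v\rangle)(uv)^{-t}.$$
At $x=0$, multiplication by $\rho$ preserves the lattice and the pairing, and permutes the short vectors cyclically. It fixes $(uv)^{-t}$ because $3\mid t$. So $H_u(0)$ does not depend on $u$. As $g=0$, we may replace $H_u(x)$ by $H_u(x)-H_u(0)$ in the sum.

Every vector has the form $v=(c+d)\cos(\theta/2)+i(c-d)\sin(\theta/2)$, so $|dv/dx|\le\sqrt3\,|v|$ on the arc. Hence
$$|H_u'|\le2\sqrt3\,tW_\nu\le0.29\,t,$$
and these terms contribute at most $2.25\cdot0.29\,tx<0.66\,tx$. By (6), the terms with $u$ long contribute at most $0.26/D\le0.26\,x$. Thus $|G-M|<tx<(-1)^mM$. ∎

## 5. Proof of Proposition 8 on the side

Fix a side point $\phi=\pi p/t$. The function $\log(2\sin\phi)$ is concave, with slope $\sqrt3$ at $\pi/6$. Hence
$$\eta=R^{-t}\le e^{-\sqrt3\pi\beta}\le\begin{cases}1/6,&t\text{ even},\\ e^{-0.9},&t\text{ odd}.\end{cases}\tag{7}$$
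Put $\delta=3^{-D/2}$, so that $|v|^{-D}\le\delta$ for long $v$. Write
$$(-1)^pG=(-1)^pM+X_1+X_2+Y.$$
Here $X_1$ and $X_2$ collect the pairs $(1,v)$ and $(v,1)$ with $v=cz+d$ long, for $c=1$ and $c\ge2$ respectively. The term $Y$ collects all other pairs that contain a long vector.

**The term $Y$.** By (1), the pairs containing $z$ or $z-1$ contribute at most $2(1+\delta)W_\nu$. If both vectors are long, then $R\le|uv|^{1/2}$ and $|uv|\ge3$, so $(R/|uv|)^\nu\le\kappa|uv|^{-4}$. Therefore
$$|Y|\le2(1+\delta)W_\nu+\delta\kappa W_4^2\le(0.09+0.41\delta)\kappa.\tag{8}$$

**The term $X_2$.** The sum of a positive unimodal function over $\mathbb Z$ is at most its maximum plus its integral. Since $t\ge8$ and $\int_{\mathbb R}(1+r^2)^{-4}dr=5\pi/16<1$, we get
$$\sum_d|cz+d|^{-t}\le(cy)^{-t}(1+cy).$$

We claim that $(\sqrt3R/2y)^t(1+cy)\le1+4c/3$. This is clear for $y\le4/3$. For $y>4/3$ we have $\sqrt3R/2y\le0.93$, and the claim follows from $y=\frac12\cot\phi\le t/2\pi$ and $0.93^t\,t<6$.

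Using also $c^n\le(\sqrt3c/2)^{\gamma n}$, we obtain
$$|X_2|\le(1+\delta)\,\kappa\sum_{c\ge2}\Big(\frac2{\sqrt3c}\Big)^8\Big(1+\frac{4c}3\Big)\le0.05(1+\delta)\kappa.\tag{9}$$

**The term $X_1$.** The vectors concerned are $v=\pm N/2+iy$ with $N\ge3$ odd. Put
$$\tau_N=N\tan\phi,\qquad\psi_N=N\phi-\arctan\tau_N,\qquad A_N=\Big(\frac R{|v|}\Big)^t=\Big(\frac{1+\tan^2\phi}{1+\tau_N^2}\Big)^{t/2}.$$
Since $N$ is odd, $(-1)^p=e^{\pm iNt\phi}$. So $v$ contributes $A_Ne^{\mp it\psi_N}(1+\varepsilon v^{-D})$ to $X_1$, and the two signs give conjugate terms.

Call $N$ *bad* if $|t\psi_N|>1.2$. If $N$ is not bad, its contribution has nonnegative real part. For $D\ge2$ this holds because $\cos1.2>\frac13\ge\delta$. For $D=0$ it holds because the last factor equals $2$.

**Lemma 9.** $\sum_{N\text{ bad}}A_N\le0.19$.

*Proof.* Let $N$ be the least bad index, and put $\tau=\tau_N$. The function
$$f(r)=\frac{N^2-1}{(1+r^2)(N^2+r^2)}$$
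is decreasing for $r\ge0$, and direct integration gives
$$\psi_N=\int_0^\tau r^2f(r)\,dr,\qquad -\frac{\log A_N}t=\int_0^\tau rf(r)\,dr .$$
The function $(\frac23\tau-r)r$ has integral zero on $[0,\tau]$, and is first positive and then negative. So its integral against $f$ is nonnegative. This says that $t\psi_N\le-\frac23\tau\log A_N$, whence
$$A_N\le e^{-1.8/\tau}.\tag{10}$$

Differentiating the right side shows that
$$\int_\tau^\infty(1+r^2)^{-t/2}dr\le\frac{(1+\tau^2)^{1-t/2}}{(t-1)\tau}.$$
The numbers $\tau_{N'}$ have spacing $2\tan\phi$, and $2(t-1)\tan\phi\ge7\pi/4>5.4$. Comparing the sum with the integral gives
$$\sum_{N'\ge N,\ N'\text{ odd}}A_{N'}\le A_NJ(\tau),\qquad J(\tau)=1+\frac{\tau+\tau^{-1}}{5.4}.$$
There are three ranges.

- If $\tau\le0.9$, use (10). The function $e^{-1.8/\tau}J(\tau)$ is increasing in this range, so it is at most $e^{-2}J(0.9)<0.186$.
- If $0.9\le\tau\le\sqrt3$, use $\tan\phi\le\tau/3$. Then $A_N\le(1.09/1.81)^4<0.132$ and $J(\tau)<1.43$, so the product is below $0.19$.
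- If $\tau\ge\sqrt3$, use $\tan^2\phi\le\frac13$ and $J(\tau)\le1+\tau^2$. The product is at most $(4/3)^44^{-3}<0.05$. ∎

Thus $X_1\ge-0.38(1+\delta)$. With (8) and (9), this gives
$$X_1+X_2+Y\ge-(0.52+0.84\delta).\tag{11}$$
The right side is at least $-0.8$ for $D\ge2$, and equals $-1.36$ for $D=0$.

**Even $t$.** By (4) and (7), $(-1)^pM\ge5/6>0.8$. If $D=0$, then $\xi=1$ and $(-1)^pM\ge4-2\eta>3$. In both cases $(-1)^pG>0$.

**Odd $t$.** Now $t\ge9$ and $D\ge2$. We have $\operatorname{Re}\xi<0$ if $D=2$, and $|\xi|\le R^{-4}$ otherwise. So (4) and (7) give
$$(-1)^pM\ge1.5\,(1-R^{-4}).$$
If $R^2\ge2$, this exceeds $0.8$ and we are done.

Suppose that $R^2\le2$. By (7) and concavity,
$$(-1)^pM\ge1.5\,(1-e^{-3.6/t})\ge1.5\cdot\frac9t\,(1-e^{-0.4})>\frac{4.4}t .$$
For $N=2r+1$ we have $|v|^2=R^2+r(r+1)$. Hence
$$t\,|X_1|\le\frac83\,t\sum_{r\ge1}\Big(1+\frac{r(r+1)}2\Big)^{-t/2}<1.2,$$
because the middle expression decreases in $t$ and equals $1.11\ldots$ at $t=9$.

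The hypothesis $\nu\ge4+2\log_3t$ says that $\kappa\le9/t$. So (8) and (9) give $|X_2|+|Y|\le0.3\kappa\le2.7/t$. Since $4.4>1.2+2.7$, again $(-1)^pG>0$. ∎

This completes the proofs of Theorems 5, 1 and 3.

## 6. Proof of Theorem 2

The idea is that, beyond the threshold, the pair $\{1,2z-1\}$ competes with $\{1,z\}$ along a circle that enters the interior of $\mathcal F$.

Take $s=k+n$, $t=\ell+n$ and $\omega(m)=m^n$. Then $n/t\to\mu=\lambda'/(1+\lambda')$. We have $1/\gamma<\mu<1$, so $\sqrt3<2^\mu<2$. Let $z_1$ be the point of the side where $2y=2^\mu R$. For an unordered pair $u\ne v$, put
$$q(u,v)=\frac{|z|\,|\langle u,v\rangle|^{\mu}}{|uv|}.$$

**The dominant pairs at $z_1$.** We claim that $q\le1$ at $z_1$, with equality exactly for $\{1,z\}$, $\{1,z-1\}$ and $\{1,2z-1\}$.

Let $m=|\langle u,v\rangle|$. If $m=1$, then $|uv|\ge R$, with equality only for the first two pairs. If $m\ge2$, then
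$$q\le m^{\mu-1}R/y=(m/2)^{\mu-1}\le1,$$
with equality only if $m=2$ and $u\perp v$.

In that case $(u\pm v)/2$ is a basis of the lattice, consisting of two vectors of equal length. By orthogonality, a shortest nonzero vector occurs among $u$, $v$ and $(u\pm v)/2$. Since $R>1$, the only shortest vectors are $\pm1$. So $u$ or $v$ is $\pm1$, and the pair is $\{1,2z-1\}$. This proves the claim.

**Moving into the interior.** For $z$ near $z_1$ and exponents near $\mu$, we have $q\ll|uv|^{-(1-\mu)/2}$ uniformly. So only finitely many pairs can have $q>\frac12$, and $\sum q^A$ is bounded for some fixed $A$.

The circle $|2z-1|=2^\mu|z|$ has its centre on the real axis, so it crosses the side transversally at $z_1$. Choose $z_0$ on this circle, close to $z_1$ and in the interior of $\mathcal F$. Then $|z_0-1|>|z_0|$.

By continuity, there are $\vartheta<1$ and a closed disc $\mathcal U$ about $z_0$, in the interior of $\mathcal F$, on which $q\le\vartheta$ for all pairs except $\{1,z\}$ and $\{1,2z-1\}$. We may arrange that this also holds with $n/t$ in place of $\mu$, for large $\ell$. With that exponent, each pair contributes at most $2q^t$ to $|z^tF|$. Hence, uniformly in $z\in\mathcal U$ and in $k$,
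$$i^{-t}z^tF=g_1+2^n(2-1/z)^{-t}g_2+O(\vartheta^t),$$
where
$$g_1=1+\varepsilon z^{-D},\qquad g_2=1+\varepsilon(2z-1)^{-D}.$$

**Producing the zeros.** On $\mathcal U$, both $|z|$ and $|2z-1|$ exceed a constant greater than $1$. Also $g_1=g_2=2$ if $D=0$. So $\log g_1$ and $\log g_2$ are bounded uniformly in $D$. Put
$$\Psi=\log(2-1/z)-\frac nt\log2-\frac{\log g_2-\log g_1}t .$$
Then
$$i^{-t}z^tF/g_1=1+e^{-t\Psi}+O(\vartheta^t).$$

The function $\Psi$ converges uniformly to $\Psi_\infty=\log(2-1/z)-\mu\log2$. We have $\Psi_\infty(z_0)\in i\mathbb R$ and $\Psi_\infty'(z_0)\neq0$. So for large $t$, the map $\Psi$ has a holomorphic inverse, with values in $\mathcal U$, on a fixed disc centred at $\Psi_\infty(z_0)$.

This disc contains $\gg t$ of the disjoint discs $|t\Psi-(2r+1)\pi i|\le1$, $r\in\mathbb Z$. On their boundaries, $|1+e^{-t\Psi}|$ is at least a positive absolute constant. By Rouché's theorem, each of them yields a zero of $F$ in $\mathcal U$. ∎

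## 7. Proof of Theorem 4

Take $n=0$, so that $t=\ell$ and $F=(-1)^{\ell/2}\Delta_{k,\ell}$. At the lowest side point, $\Delta_{k,\ell}$ has sign $(-1)^{p_0+\ell/2}$. This is positive if $\ell\equiv4\pmod6$ and negative otherwise. By §3, the side contains $p_0-1$ zeros if $\Delta_{k,\ell}$ has the same sign just above $\rho$, and $p_0$ zeros if it has the opposite sign.

**The expansion at $\rho$.** Parametrize the side by $z=(\rho-x\bar\rho)/(1-x)$ with $0<x<1$. Then
$$(1-x)^{-k}E_k(z)=\sum_{r\ge0}\binom{k+r-1}r x^r\sum_vv^{-k-r}\bar v^{\,r},$$
where $v$ runs over the primitive vectors of $\mathbb Z[\rho]$ modulo sign. By symmetry, the inner sum is real and vanishes unless $r\equiv k\pmod3$.

Let $r_k\in\{0,1,2\}$ be the least such $r$, and let $3S_k$ be the corresponding inner sum. Lemma 6 gives $|S_k-1|\le1.21\cdot3^{-k/2}$. So $Z=S_kS_\ell/S_K$ satisfies
$$|Z-1|\le2.5\cdot3^{-\ell/2}.\tag{12}$$

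Let $C$ be the coefficient of $x^{r_K}$ in $(1-x)^{-K}\Delta_{k,\ell}$; all earlier coefficients vanish. If $r_k+r_\ell\ge3$, only $E_K$ contributes, and $C<0$. Otherwise $C$ has the sign of $ZU-V$, with $U$ and $V$ as follows.

| $(k,\ell)\bmod6$ | $(0,0)$ | $(4,0)$ | $(0,2)$ | $(0,4)$ | $(2,0)$ | $(4,4)$ |
|---|---|---|---|---|---|---|
| $U$ | $3$ | $3k$ | $3\ell(\ell+1)$ | $3\ell$ | $3k(k+1)$ | $6k\ell$ |
| $V$ | $1$ | $K$ | $K(K+1)$ | $K$ | $K(K+1)$ | $K(K+1)$ |

**The case $U\ne V$.** We check that $|V/U-1|$ exceeds the bound (12), so that $C$ has the sign of $U-V$.

- In the first three columns, $V/U$ is $\frac13$, at most $\frac23$, and at least $\frac65$, respectively.
- In column $(0,4)$, we have $|V/U-1|\ge2/(3\ell)$.
- In column $(2,0)$, we have $\ell\ge12$. If $k\ge2\ell$, then $V/U\le\frac34$. Otherwise $U<12\ell^2$ and $6\mid U-V$, which suffices because $3^{\ell/2}>5\ell^2$.
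- In column $(4,4)$, if $k\ge5\ell$, then $V/U\ge\frac65$. Otherwise $U<30\ell^2$ and $6\mid U-V$, which suffices for $\ell\ge16$. For $\ell=10$ and $k=10,16,\dots,46$, we have $|U-V|=|k^2-39k+110|\ge60$, which also suffices.

**The case $U=V$.** This can occur only in the last two columns. The solutions of $X^2-3Y^2=1$ with $X>0$ and $Y\ge0$ even are given by $X+Y\sqrt3=(7+4\sqrt3)^r$, $r\ge0$.

In column $(2,0)$, the equation $U=V$ reads $(2k+1-\ell)^2-3\ell^2=1$. It forces $2k+1-\ell\equiv1\pmod3$, which is false.

In column $(4,4)$, it reads $(K-1)^2-3D^2=1$. Modulo $8$, the powers of $7+4\sqrt3$ are $1$ and $7+4\sqrt3$. The first would make $\ell=(K-D)/2$ odd. So $K\equiv0$ and $D\equiv4\pmod8$, whence $\ell\equiv10\pmod{12}$ and $D\ge12$.

The three vectors of length $\sqrt3$ then contribute $+3^{-\ell/2}$ to $S_\ell$. The longer vectors contribute at most $\frac13(0.134-\frac19)\,7^{3-\ell/2}$ in modulus. Hence $S_\ell\ge1+0.9\cdot3^{-\ell/2}$, while $S_k$ and $S_K$ are within $0.002\cdot3^{-\ell/2}$ of $1$. So $Z>1$ and $C>0$.

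This case occurs whenever $K-1+D\sqrt3$ is an odd power of $1351+780\sqrt3$. The first power gives $(k,\ell)=(1066,286)$.

**Conclusion.** In every case $C\ne0$, so the order at $\rho$ is $r_K$, the least possible. The sign of $C$ is the sign of $\Delta_{k,\ell}$ just above $\rho$.

- If $\ell\equiv0\pmod6$, then $C>0$ and there are $p_0$ zeros on the side, except in case 1.
- If $\ell\equiv2\pmod6$, then $C<0$ and there are $p_0-1$.
- If $\ell\equiv4\pmod6$, then $C<0$ and there are $p_0$, except in cases 2 and 3.

Each of these counts equals $\lfloor(\ell-4)/6\rfloor$. In the exceptional cases the sign of $C$ is reversed, and the count is one less. ∎

## References

[BMRSX] M. Bohanek, O. McGinty, E. Ross, Y. Su, H. Xue, *Interlacing for zeros of the Serre derivative of Eisenstein series*, arXiv:2608.15248.

[C] Ph.D. dissertation supervised by H. Xue, Clemson University, August 2023, open.clemson.edu/all_dissertations/3385.

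[DO] N. Diamantis, C. O'Sullivan, *Kernels for products of L-functions*, Algebra Number Theory 7 (2013), 1883–1917.

[GO] S. Gun, J. Oesterlé, *Critical points of Eisenstein series*, arXiv:2001.10457.

[K] J. Klangwang, *Zeros of certain combinations of Eisenstein series of weight 2k, 3k, and k+l*, J. Number Theory 198 (2019), 124–138.

[KZ] W. Kohnen, D. Zagier, *Modular forms with rational periods*, in Modular Forms (Durham, 1983), Ellis Horwood, 1984, 197–249.

[RS] F. K. C. Rankin, H. P. F. Swinnerton-Dyer, *On the zeros of Eisenstein series*, Bull. London Math. Soc. 2 (1970), 169–170.

[RVY] S. Reitzes, P. Vulakh, M. P. Young, *Zeros of certain combinations of Eisenstein series*, Mathematika 63 (2017); arXiv:1603.01306.

[XZ] H. Xue, D. Zhu (2021), as cited in [BMRSX] and [C].
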